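\documentclass[12pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Combinatorial transfer without graphs]{Combinatorial transfer without graphs: a short proof of the transfer theorems for difference sets, partial difference sets, and relative difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swartz, Davis, Polhill, and Smith showed that a difference set, partial difference set, or relative difference set in a group $G$ can be moved, with its parameters, into certain subgroups $\calG$ of $\Aut(G) \ltimes G$. Their proof passes through the automorphism group of a Cayley digraph. We give a two-paragraph proof from the definitions: if the elements of $\calG$ are written with the automorphism on the right, then erasing the automorphism is a bijection onto $G$ that takes translates of the new set to translates of the old one. The same calculation removes a normality hypothesis and transfers external and partial difference families.
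\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of finite order $v$, and let $D$ be a $k$-subset of $G$. The solutions of $g = d_1d_2^{-1}$ with $d_1, d_2 \in D$ correspond to the elements $d_1 = gd_2$ of $D \cap gD$, so their number is $|D \cap gD|$. We call $D$ a \textit{$(v,k,\lambda)$-difference set} (DS) if this number is $\lambda$ for every $g \neq 1$. We call $D$ a \textit{$(v,k,\lambda,\mu)$-partial difference set} (PDS) if, for $g \neq 1$, it is $\lambda$ when $g \in D$ and $\mu$ when $g \notin D$. Neither $1 \notin D$ nor $D = D^{-1}$ is assumed. General references are \cite{BJL} and \cite{Ma}.

A DS determines a symmetric design, and an inverse-closed PDS avoiding $1$ determines a strongly regular graph. It is classical that any other group acting regularly on the design or graph again contains a (P)DS, and this has been a source of nonabelian examples; see, for instance, \cite{FHC}. Swartz, Davis, Polhill, and Smith turned the principle into the following criterion, from which they obtained infinite nonabelian families with Spence, Denniston, and McFarland parameters. Here $\Aut(G)_D$ is the setwise stabilizer of $D$ in $\Aut(G)$. Multiplication in $\Aut(G) \ltimes G$ is given by $(\phi,g)(\psi,h) = (\phi\psi, g^\psi h)$, and we identify $g \in G$ with $(1,g)$.

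\begin{thm}[{\cite[Theorem 1.1]{SDPS}}]
\label{thm:transfer}
Suppose that $D$ is a (P)DS in $G$, that $\calG \le \Aut(G)_D \ltimes G$, and that
\begin{itemize}
 \item[(i)] $\calG$ and $G$ have the same order;
 \item[(ii)] $X := G \cap \calG$ is normal in both $G$ and $\calG$;
 \item[(iii)] $\calG$ permutes the right cosets of $X$ in $G$ transitively, where $(\phi,h)$ sends $Xg$ to $Xg^\phi h$.
\end{itemize}
Then there is a (P)DS in $\calG$ whose parameters are those of $D$.
\end{thm}

There is a companion result for relative difference sets. Let $U \le G$ have order $u$ and index $m$, and let $\lambda \ge 1$. A $k$-subset $R$ of $G$ is an \textit{$(m,u,k,\lambda)$-relative difference set} (RDS) with \textit{forbidden subgroup} $U$ if $|R \cap gR|$ is $\lambda$ for $g \notin U$ and $0$ for $1 \neq g \in U$.

\begin{thm}[{\cite[Theorem 1.2]{SDPS}}]
\label{thm:RDS}
Suppose that $R$ is an RDS in $G$ with forbidden subgroup $U$, and that $\calG \le \Aut(G)_R \ltimes G$ satisfies {\rm (i)--(iii)}. Then there is an RDS in $\calG$ whose parameters are those of $R$ and whose forbidden subgroup is $\calU = \{(\phi,g) \in \calG : g \in U\}$.
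\end{thm}

The proof of Theorem \ref{thm:transfer} in \cite{SDPS}, which is the only one we know of in this generality, has four stages:
\begin{itemize}
 \item[(1)] embed $\Aut(G)_D \ltimes G$ in the automorphism group of the digraph $\Cay(G,D)$;
 \item[(2)] use the action of $\calG$ on the orbits of $X$ to show that $\calG$ is regular on vertices;
 \item[(3)] recognize the digraph as a Cayley digraph of $\calG$;
 \item[(4)] invoke the fact that being a (P)DS can be read off from the digraph.
\end{itemize}
Our purpose is to give a direct proof. Stage (2) shrinks to one equation, which produces a bijection $\pi: \calG \to G$. The other three stages are replaced by the identity
\[ \pi(a\calD) = \pi(a)D, \qquad \text{where } a \in \calG \text{ and } \calD = \pi^{-1}(D). \]
No graph or design is built, no outside result is used, and a single count handles DSs, PDSs, and RDSs.

The ingredients have precedents. The map $\pi$ is the standard bijective $1$-cocycle of a regular subgroup of the holomorph, familiar from the theory of skew braces \cite{GV}. Counting products in a regular subgroup by means of a point stabilizer goes back to Schur; see \cite[Chapter IV]{Wielandt}. The closest earlier calculation is due to Huczynska, McCartney, and Williams \cite[Theorem 3.3 and Corollary 3.4]{HMW}, who extend work of P\^echer \cite{Pecher}. For abelian $K$, they show that the rows of the multiplication table of two subsets are merely rearranged on passing from $K \times C_2$ to $K \rtimes C_2$, provided that the second subset is invariant. This is the displayed identity for that pair of groups. As they point out, their framework covers fewer groups than Theorem \ref{thm:transfer}. Our contribution is the observation that, in suitable coordinates, the identity takes one line for every $G$ and $\calG$ and proves both theorems in full.

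Section \ref{sect:proofs} contains the proofs. In Section \ref{sect:families}, we drop condition (ii) and treat families of subsets, and Section \ref{sect:future} lists two questions.

\section{Proofs of Theorems \ref{thm:transfer} and \ref{thm:RDS}}
\label{sect:proofs}

Identify $\phi \in \Aut(G)$ with $(\phi,1)$, so that $(\phi,g) = \phi g$ and $g^\phi = \phi^{-1}g\phi$. Each element of the semidirect product also has a unique expression $g\phi$ with the factors in the opposite order. We use this second expression to define
\[ \pi: \calG \to G, \qquad \pi(g\phi) := g. \]

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $g \in G$. By (iii), some $\phi h \in \calG$ sends $Xg^{-1}$ to $X$. Then
\[ (g\phi)^{-1}(\phi h) = (g^{-1})^\phi h \in X \le \calG, \]
so $g\phi \in \calG$. Thus $\pi$ is onto, and by (i) it is a bijection.

Put $\calD := \pi^{-1}(D)$, so that $|\calD| = |D|$, and let $a = g\phi \in \calG$. As $d\psi$ runs through $\calD$, the element $d$ runs through $D$, and so does $\phi d\phi^{-1}$. Since $a \cdot d\psi = g(\phi d\phi^{-1}) \cdot \phi\psi$, we get $\pi(a\calD) = gD$. Bijections preserve intersections, so
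\begin{equation}
\label{eq:count}
 |\calD \cap a\calD| = |D \cap gD|.
\end{equation}
Moreover, $a = 1$ if and only if $g = 1$, and $a \in \calD$ if and only if $g \in D$. Hence $\calD$ is a (P)DS with the parameters of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RDS}]
The group $H := \Aut(G)_R$ preserves the set of quotients $r_1r_2^{-1}$ of distinct elements of $R$, which is $G \setminus U$. So $H$ normalizes $U$, and
\[ \calU = \calG \cap HU = \calG \cap UH = \pi^{-1}(U) \]
is a subgroup of $\calG$. The proofs that $\pi$ is bijective and that \eqref{eq:count} holds used nothing about $D$ except its invariance. Thus $|\calU| = |U|$, and $\calR := \pi^{-1}(R)$ satisfies $|\calR| = |R|$ and $|\calR \cap a\calR| = |R \cap \pi(a)R|$. This number is $\lambda$ for $a \notin \calU$ and $0$ for $1 \neq a \in \calU$.
\end{proof}

Both proofs are now complete, and they do not depend on anything below.

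\begin{ex}
Let $G = \langle t \rangle \cong C_{21}$. The $(21,5,1)$-DS $D = \{t^3, t^6, t^7, t^{12}, t^{14}\}$ is fixed by the automorphism $\phi$ of order $3$ with $\phi t \phi^{-1} = t^4$. The nonabelian group $\calG = \{t^i\phi^i : 0 \le i \le 20\}$ satisfies (i)--(iii) with $X = \langle t^3 \rangle$. Multiplying the elements of $\calD$ on the left by $a = t\phi$ and applying $\pi$ gives, in order,
\[ t^{13},\ t^4,\ t^8,\ t^7,\ t^{15}. \]
This is a rearrangement of $tD = \{t^4, t^7, t^8, t^{13}, t^{15}\}$. So $\pi$ respects the translate as a whole, although it is not a homomorphism.
\end{ex}

\begin{rem}
For $H = \Aut(G)_D$ we have $\calD = \calG \cap DH = \calG \cap HD$, so $\calD$ is the same set $\{(\phi,d) \in \calG : d \in D\}$ that is found in \cite{SDPS}. Taking inverses gives $\calD^{-1} = \calG \cap D^{-1}H = \pi^{-1}(D^{-1})$. Hence $\calD$ is inverse-closed whenever $D$ is.
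\end{rem}

\begin{rem}
The convention $\lambda \ge 1$ for RDSs excludes only sets with at most one element. It is implicit in \cite{SDPS}, where the proof uses that $R$ determines $U$, and Theorem \ref{thm:RDS} needs it. Indeed, take $G = \langle x,y \rangle \cong C_2 \times C_2$, $R = \{1\}$, and $U = \langle x \rangle$, and let $\phi$ interchange $x$ and $y$. Then $\calG = \langle \phi x \rangle \cong C_4$ satisfies (i)--(iii), but $\calU = \{1, \phi x\}$ is not a subgroup.
\end{rem}

\section{Transfer of difference families}
\label{sect:families}

Conditions (ii) and (iii) served only to make $\pi$ a bijection, and the two sets intersected in \eqref{eq:count} need not come from the same subset of $G$. This gives a more general statement. For $A, B \subseteq G$, note that $|A \cap gB|$ counts the solutions of $g = xy^{-1}$ with $x \in A$ and $y \in B$.

\begin{thm}
\label{thm:general}
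Let $H \le \Aut(G)$, and let $\calG \le H \ltimes G$ satisfy $|\calG| = |G|$ and $\calG \cap H = 1$. Then $\pi$ is a bijection. If $A, B \subseteq G$ and $B$ is $H$-invariant, then $\calA := \pi^{-1}(A)$ and $\calB := \pi^{-1}(B)$ satisfy
\[ |\calA \cap a\calB| = |A \cap \pi(a)B| \qquad \text{for all } a \in \calG. \]
\end{thm}

\begin{proof}
If $\pi(a) = \pi(b)$, then $a^{-1}b \in \calG \cap H = 1$. So $\pi$ is injective, and hence bijective. For $a = g\phi$, the equation $a \cdot y\psi = g(\phi y\phi^{-1}) \cdot \phi\psi$ gives $\pi(a\calB) = g(\phi B\phi^{-1}) = gB$. Therefore $\pi$ maps $\calA \cap a\calB$ onto $A \cap gB$.
\end{proof}

In particular, Theorems \ref{thm:transfer} and \ref{thm:RDS} remain true when (ii) and (iii) are replaced by the single condition $\calG \cap \Aut(G) = 1$. This condition says that $\pi^{-1}(1) = \{1\}$, so it follows from (i)--(iii). The next example, a familiar construction from an exact factorization (compare \cite{SV}), shows that the new hypothesis is strictly weaker.

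\begin{ex}
\label{ex:nonnormal}
Let $G = S_3 \times S_3$. The elements with exactly one nonidentity coordinate form a $(36,10,4,2)$-PDS, which is invariant under the group $H$ of inner automorphisms. Let $P$ be the Sylow $3$-subgroup of $G$, let $Q$ be a Sylow $2$-subgroup, and write $\iota_p$ for the automorphism $g \mapsto p^{-1}gp$. The elements $p\iota_p^{-1}$ with $p \in P$ form a copy of $P$ that centralizes $G$. Hence
\[ \calG := \{ qp\iota_p^{-1} : q \in Q,\ p \in P \} \cong Q \times P \cong C_6 \times C_6. \]
Since $P \cap Q = 1$, we have $\calG \cap H = 1$, and Theorem \ref{thm:general} applies. However, $G \cap \calG = Q$ is not normal in $G$, so (ii) fails.
\end{ex}

Now let $A_1, \dots, A_m$ be disjoint subsets of $G$ of equal size, with union $S$, and put
\[ I(g) := \sum_{i} |A_i \cap gA_i|, \qquad E(g) := \sum_{i \neq j} |A_i \cap gA_j|. \]
The sets form an \textit{external difference family} if $E$ is constant on $G \setminus \{1\}$. When $1 \notin S$, they form a \textit{disjoint} (respectively, \textit{external}) \textit{partial difference family} if $I$ (respectively, $E$) is constant on $S$ and constant on $G \setminus (S \cup \{1\})$; see \cite{HJ}. Question (7) in the last section of \cite{SDPS} asks for transfer theorems for these three structures. External difference families are treated in \cite{HMW} for groups $K \rtimes C_2$ with $K$ abelian. The following answer applies to every finite group $G$.

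\begin{cor}
\label{cor:families}
Let $H$ and $\calG$ be as in Theorem \ref{thm:general}. If $A_1, \dots, A_m$ is a family of one of these three kinds in $G$ and each $A_i$ is $H$-invariant, then $\pi^{-1}(A_1), \dots, \pi^{-1}(A_m)$ is a family of the same kind in $\calG$, with the same parameters.
\end{cor}

\begin{proof}
The bijection $\pi$ preserves sizes, disjointness, unions, and the identity. By Theorem \ref{thm:general}, applied to each summand, the two sums for the new family at $a \in \calG$ equal $I(\pi(a))$ and $E(\pi(a))$.
\end{proof}

\section{Future Work}
\label{sect:future}

The proof suggests two questions.

\begin{itemize}
 \item[(1)] The group $C_6 \times C_6$ in Example \ref{ex:nonnormal} is well known to contain a $(36,10,4,2)$-PDS. Does dropping (ii) produce a (P)DS in a group not yet known to contain one with those parameters?
 \item[(2)] If $H$ only permutes the sets $A_i$, then, for $a = g\phi$, the proof of Theorem \ref{thm:general} yields the summand $|A_i \cap gA_j^{\phi^{-1}}|$ in place of $|A_i \cap gA_j|$. For which families does the conclusion of Corollary \ref{cor:families} still hold?
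\end{itemize}

\end{document}
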